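\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\MJ}{\mathcal J}
\newcommand{\MA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Jump systems and powers of ideals]{Jump systems and the stability of associated primes and depth of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
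\subjclass{13A30, 13C15, 13F55, 05E40, 05B35}
\keywords{Associated prime ideals, depth function, analytic spread, polymatroidal ideals, edge ideals, jump systems}

\begin{abstract}
We study monomial ideals generated by the vectors of a fixed degree in a jump system of constant parity. If all powers of an ideal $I$ in $n$ variables are of this kind, then every associated prime of a power of $I$ lies in the stable set, this set is determined by the local analytic spreads, the limit depth is $n-\ell(I)$, and both associated primes and depth are stable from the exponent $\ell(I)-1$ on. This applies to polymatroidal ideals, to all quadratic monomial ideals, to their squarefree and bounded powers, to the ideals of supports of nonzero minors of a matrix, and to the product of any of these with a polymatroidal ideal.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field and $I\subset S$ a nonzero proper monomial ideal. By two theorems of Brodmann \cite{Br1,Br2}, the set $\Ass(I^k)$ of associated primes of $S/I^k$ and the number $\depth S/I^k$ are independent of $k$ for large $k$. The least exponents from which this holds are denoted by $\astab(I)$ and $\dstab(I)$, and the final set of primes by $\Ass^\infty(I)$. The final depth is at most $n-\ell(I)$, where $\ell(I)$ is the analytic spread. Herzog, Rauf and Vladoiu \cite{HRV} put forward three problems:

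(1) to bound $\astab(I)$ in terms of the ring alone;

(2) to compute $\Ass^\infty(I)$;

(3) to decide whether the sets $\Ass(I^k)$ increase with $k$ (the persistence property).

For arbitrary monomial ideals the answers to (1) and (3) are negative. No bound exists already for $n=4$ \cite{HM}, so general bounds such as those of \cite{T2} must involve further data. Persistence can fail for squarefree ideals \cite{KSS}, and every eventually constant function $\NN\to\NN$ is a depth function \cite{HNTT}. What remains is to understand which structure forces good behaviour.

Two families serve as models, and they have been treated by different methods. Polymatroidal ideals have linear powers and normal Rees algebras. From this, (2) and (3) are settled in \cite{HRV}, and Herzog and Qureshi \cite{HQ} obtained the bound $\ell(I)-1$ for both indices. Edge ideals of graphs in general have neither property. Nevertheless very similar conclusions hold, by the graph theoretic arguments of Chen, Morey and Sung \cite{CMS}, of Mart\'inez-Bernal, Morey and Villarreal \cite{MMV}, and of T.~N.~Trung \cite{T}. Recently complementary edge ideals have been studied in the same spirit \cite{F,FM}, and depth formulas for both kinds of edge ideals have appeared in \cite{X}.

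In this paper we show that one exchange axiom accounts for the asymptotic behaviour of these families and of many others. It is the axiom of a jump system of constant parity, in the sense of Bouchet and Cunningham \cite{BC}. We call $I$ a \emph{jump ideal} if it is generated by the monomials whose exponents are the vectors of one fixed degree in such a system. As in \cite{HRV}, we write $V^*(I)$ for the set of monomial primes containing $I$, and $I(P)$ for the ideal obtained from $I$ by setting the variables outside $P$ equal to $1$. Put
\[
\MA(I)=\{P\in V^*(I): \ell(I(P))=\height P\}.
\]
These are the monomial primes associated to the integral closures of the high powers of $I$; see \cite{Mc}.

\begin{Main}
Suppose that $I^k$ is a jump ideal for every $k\geq 1$. Then for all $k\geq1$:
\begin{enumerate}
\item[(a)] $\Ass(I^k)\subset \Ass^\infty(I)=\MA(I)$, and $P\in\MA(I)$ belongs to $\Ass(I^k)$ as soon as $k\geq \height P-1$;
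\item[(b)] $\depth S/I^k\geq n-\ell(I)$, with equality as soon as $k\geq \ell(I)-1$.
\end{enumerate}
Both $\astab(I)$ and $\dstab(I)$ are at most $\max\{1,\ell(I)-1\}$.
\end{Main}

This solves (1) and (2) for these ideals. The bound is attained by the squarefree Veronese ideal of degree $n-1$; see \cite[Corollaries 4.6 and 4.7]{HRV}. Besides the three families above, the hypothesis holds for the squarefree powers \cite{BHZ} and bounded powers \cite{HS} of edge ideals, for the ideal recording the nonzero minors of a given size of a matrix, and for the product of each of these with an arbitrary polymatroidal ideal. To our knowledge the theorem is new for these further classes. On (3) we obtain less. Persistence is proved only when the system has no odd component (Corollary~\ref{persist}). In general we do not exclude that a prime $P$ disappears for a while below the exponent $\height P-1$.

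Section 1 collects what is needed about jump systems. The main combinatorial step is Theorem~\ref{connect} in Section 2, which determines the connected components of the linear relation graph of a jump ideal. It provides what normality would otherwise provide, namely enough monomials in low powers of $I$. Parts (a) and (b) are proved in Sections 3 and 4. Each splits into a statement about a single jump ideal (Theorems~\ref{assin} and \ref{lower}) and a statement about the powers of an arbitrary jump ideal (Theorems~\ref{assout} and \ref{upper}). Section 5 verifies the hypothesis for the classes just listed.

\section{Generalities about jump systems}

Let $\eps_1,\ldots,\eps_n$ be the unit vectors. For $a\in\RR^n$ and $V\subset[n]$ we write $a_V$ for the restriction of $a$ to $V$, $a(V)=\sum_{i\in V}a_i$ and $\eps_V=\sum_{i\in V}\eps_i$. The \emph{degree} of $a$ is $|a|=a([n])$, and $\|a\|$ is the sum of the absolute values of the $a_i$. If $X$ is a set of vectors, $kX$ is the set of sums of $k$ elements of $X$, with $0X=\{0\}$.

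A \emph{step} is a vector $s=\pm\eps_i$. It leads \emph{from $a$ toward $b$} if $\|a+s-b\|=\|a-b\|-1$. By a \emph{jump system} we mean a finite nonempty set $\MJ\subset\NN^n$ with the following property.
\begin{enumerate}
\item[(J)] If $a,b\in\MJ$ and $s$ is a step from $a$ toward $b$, then there is a step $t$ from $a+s$ toward $b$ such that $a+s+t\in\MJ$ and $b-s-t\in\MJ$.
\end{enumerate}
By a result of Geelen (see \cite[Section 2]{Mu}), these are exactly the jump systems of \cite{BC} in which all degrees have the same parity. No others occur in this paper. We use one further fact from \cite{BC}: \emph{the sum $\MJ+\MJ'$ of two jump systems is a jump system.}

A \emph{move at $a\in\MJ$} is a nonzero sum $\theta=s+t$ of two steps with $a+\theta\in\MJ$. The indices of $s$ and $t$, which may coincide, are the \emph{ends} of $\theta$. The move is \emph{ascending}, \emph{neutral} or \emph{descending} according as its degree is $2$, $0$ or $-2$. A \emph{face} of $\MJ$ is the set of points of $\MJ$ at which some linear form is maximal. We identify linear forms with vectors. The next three lemmas are standard consequences of (J).

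\begin{Lemma}\label{moves}
Let $\MJ$ be a jump system and $a,b\in\MJ$.
\begin{enumerate}
\item[(a)] The vector $b-a$ is a sum, without cancellation, of moves $\theta$ at $a$. In particular each $a+\theta$ lies coordinatewise between $a$ and $b$.
\item[(b)] A linear form $c$ is maximal at $a$ if and only if $c\cdot\theta\leq0$ for all moves $\theta$ at $a$.
\item[(c)] If $|a|$ is not maximal (not minimal), there is an ascending (descending) move at $a$. Hence the degrees in $\MJ$ form a progression with difference $2$.
\item[(d)] Every face of $\MJ$ is a jump system.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), take $s,t$ as in (J) and apply induction on $\|b-a\|$ to $a$ and $b-s-t$. Parts (b) and (c) follow. For (d), the two points produced by (J) have sum $a+b$, so they lie in every face containing $a$ and $b$.
\end{proof}

\begin{Lemma}\label{two}
Let $a\in\MJ$.
\begin{enumerate}
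\item[(a)] If $s+t$ and $-s+t'$ are moves at $a$, then $a+t+t'\in\MJ$, or both $a-s+t$ and $a+s+t'$ lie in $\MJ$.
\item[(b)] Let $s+t$ and $s'+t'$ be moves at $a$ with no common end. If $a+s+t+s'+t'\notin\MJ$, then $s+s'$ and $t+t'$ are moves at $a$, or $s+t'$ and $t+s'$ are.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This is clear if $t=t'$. Otherwise apply (J) to $a+s+t$, $a-s+t'$ and the step $-s$. The second step is $-s$, $-t$ or $t'$.

(b) Apply (J) to $a+s+t$, $a+s'+t'$ and the step $s'$. The second step is $t'$, $-t$ or $-s$.
\end{proof}

Let $G(a)$ be the graph on $[n]$, with loops and multiple edges, that has one edge for each move at $a$, joining its ends.

\begin{Lemma}\label{product}
A set $V\subset[n]$ is a union of connected components of $G(a)$ if and only if the parity of $b(V)$ is the same for all $b\in\MJ$. Thus the components do not depend on $a$. Moreover $\MJ$ is the direct product of its projections $\MJ_V$ to the components $V$, and these are jump systems.
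\end{Lemma}

\begin{proof}
A move $\theta$ has exactly one end in $V$ if and only if $\theta(V)$ is odd. So the first claim follows from Lemma~\ref{moves}(a). If $V$ is a component and the step $s$ in (J) has its index in $V$, then so does $t$. Repeating such exchanges, we can replace $a_V$ by $b_V$ inside $\MJ$ while keeping the other coordinates of $a$. This gives the remaining claims.
\end{proof}

We speak of the \emph{components of $\MJ$}. A linear form $c$ on $\RR^V$ is constant on $\MJ_V$ if and only if $c_i=c_j$ along the neutral edges of $G(a)$ in $V$ and $c_i=-c_j$ along the other edges. Hence a component $V$ is of one of three types, independently of $a$.
\begin{itemize}
\item $V$ is \emph{flat} if these forms are the multiples of $\eps_V$. All its moves are neutral.
\item $V$ is \emph{bipartite}, with nonempty \emph{sides} $X$ and $Y=V\setminus X$, if they are the multiples of $\eps_X-\eps_Y$. An ascending move then has one end on each side.
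\item $V$ is \emph{odd} if the only such form is zero. Then some closed walk in $V$ has an odd number of non-neutral edges.
\end{itemize}
The \emph{blocks} of $\MJ$ are the flat components, the odd components and the sides of the bipartite components. Two indices lie in the same block exactly when they are joined in $G(a)$ by a walk with an even number of non-neutral edges. A move $2\eps_i$ can occur only in an odd component.

\section{Jump ideals and their linear relations}

Let $\MJ_d$ be the set of vectors of degree $d$ in the jump system $\MJ$. We always assume that $d\geq1$ and $\MJ_d\neq\emptyset$. The \emph{jump ideal} of the pair $(\MJ,d)$ is
\[
I(\MJ,d)=(x^a: a\in\MJ_d)=(x^a: a\in\MJ,\ |a|\geq d),
\]
where the second equality holds by Lemma~\ref{moves}(c). Following the terminology for matroids \cite{ALRV}, we call $\MJ$ \emph{equitable} if for all $a,b\in\MJ$ there are $a',b'\in\MJ$ with $a'+b'=a+b$ whose degrees differ by at most $2$.

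\begin{Proposition}\label{powers}
If $\MJ$ is equitable, then $I(\MJ,d)^k=I(k\MJ,kd)$ for all $k\geq 1$. In particular all powers of $I(\MJ,d)$ are jump ideals.
\end{Proposition}

\begin{proof}
Write a vector of degree $kd$ in $k\MJ$ as a sum of $k$ elements of $\MJ$ so that the sum of the squares of their degrees is minimal. Any two of these degrees differ by at most $2$. They have the parity of $d$ and average $d$, so all of them equal $d$.
\end{proof}

We say that $(\MJ,d)$ is \emph{reduced} if $\MJ=\MJ_d$, or if $d$ lies strictly between the least and the greatest degree in $\MJ$. If the pair is not reduced, then $\MJ_d$ is a face and can take the place of $\MJ$. So every jump ideal comes from a reduced pair.

Let $H$ be the graph on $[n]$ in which $i$ and $j$ are adjacent if two elements of $\MJ_d$ differ by $\eps_i-\eps_j$. Apart from isolated vertices, this is the linear relation graph of $I(\MJ,d)$ considered in \cite{HQ}.

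\begin{Theorem}\label{connect}
If $(\MJ,d)$ is reduced, the connected components of $H$ are the blocks of $\MJ$.
\end{Theorem}

\begin{proof}
Every edge of $H$ lies in a block. Write $i\sim j$ if $i$ and $j$ are connected in $H$. A \emph{bridge of length $m$} is a walk $i,l_0,\ldots,l_m,i'$ in some $G(a)$ with $a\in\MJ_d$, given by moves $\pi,\theta_1,\ldots,\theta_m,\pi'$ of which exactly $\pi$ and $\pi'$ are non-neutral. A walk with an even number of non-neutral edges is composed of neutral edges and bridges. So it suffices to show that $i\sim i'$ for every bridge.

Take a bridge with $i\not\sim i'$ and $m$ minimal, over all $a\in\MJ_d$. The $l_h$ are distinct and equivalent to each other. After reversing the bridge if necessary, we have $i\not\sim l_0$. Hence no neutral move at a point of $\MJ_d$ joins $i$ to $i'$ or to any $l_h$.

Suppose first that $m=0$, and put $l=l_0$. If $\pi$ and $\pi'$ have opposite degrees, Lemma~\ref{two}(a) gives a neutral move at $a$ joining $i$ to $i'$ or to $l$, which is impossible. So let both be ascending; the descending case is symmetric. Since the pair is reduced, there is a point $b=a-\eps_p-\eps_q$ in $\MJ$. If two ascending moves at $b$ share an end, their other ends are equivalent, by the definition of $H$. Now $a+\pi-b=\eps_p+\eps_q+\eps_l+\eps_i$ is a sum of two ascending moves at $b$. Either one of them is $\eps_l+\eps_i$, or, up to interchanging $p$ and $q$, they are $\eps_l+\eps_p$ and $\eps_q+\eps_i$. In the latter case $p\sim i$, because $\eps_q+\eps_p$ is also a move at $b$. In both cases $b$ has a move $\eps_l+\eps_j$ with $j\sim i$. Likewise it has a move $\eps_l+\eps_{j'}$ with $j'\sim i'$. Then $j\sim j'$, a contradiction.

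Now let $m\geq1$. By minimality:
\begin{enumerate}
\item[(i)] if a non-neutral move at $a$ joins $l_h$ to $j$ and $h<m$, then $j\sim i$; in particular $j$ is neither $i'$ nor one of $l_0,\ldots,l_m$;
\item[(ii)] no non-neutral move at $a$ joins $i$ to an $l_h$ with $h>0$.
\end{enumerate}
Write $\theta_1=s-r$, where $s$ and $r$ are steps of the same sign with indices $l_0$ and $l_1$, and write $\pi=\pm s+t$, where $t$ has index $i$. If $\pi=-s+t$, then by Lemma~\ref{two}(a) either $t-r$ is a non-neutral move at $a$, against (ii), or $s+t$ is a neutral move joining $i$ to $l_0$. Hence $\pi=s+t$.

Let $\eta=\pm r+t'$ be the move following $\theta_1$, so that $\eta=\pi'$ if $m=1$ and $\eta=\theta_2$ otherwise. The index of $t'$ is not $i$. It is not $l_0$ either, by (i) if $m=1$ and by distinctness otherwise. Suppose that $\eta=r+t'$. By Lemma~\ref{two}(a), $r+s$ or $s+t'$ is a move at $a$. The first contradicts (i). The second has the same degree as $\eta$ and can replace $\theta_1,\eta$, which shortens the bridge. Hence $\eta=-r+t'$.

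Put $a'=a+\theta_1\in\MJ_d$, so that $a+\pi+\eta=a'+t+t'$. We apply Lemma~\ref{two}(b) to $\pi$ and $\eta$. The vector $t-r$ is not a move at $a$, since it would be a neutral move joining $i$ to $l_1$. It follows that $t+t'$ is a move at $a$ or at $a'$. If $m=1$, this move is neutral and joins $i$ to $i'$, which is impossible. If $m\geq2$, it is non-neutral and joins $i$ to $l_2$, so by (ii) it is a move at $a'$.

Finally let $\zeta$ be one of $\theta_3,\ldots,\theta_m,\pi'$. It has no end in common with $\theta_1$; for $\pi'$ this follows from (i). Suppose that $\zeta$ is not a move at $a'$. By Lemma~\ref{two}(b), $\theta_1+\zeta$ is a sum of two moves at $a$, each joining an end of $\theta_1$ to an end of $\zeta$. Both are neutral by (i). So $\zeta$ is neutral, and one of the two moves joins $l_0$ to an $l_h$ with $h\geq2$, which shortens the bridge. Therefore every $\zeta$ is a move at $a'$, and $i,l_2,\ldots,l_m,i'$ is a bridge of length $m-2$ in $G(a')$. This contradicts the choice of $m$.
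\end{proof}

The following lemma produces the monomials needed later. The spanning tree argument in its first part is the one used in \cite[Theorem 3.3]{HRV} and in \cite{HQ}.

\begin{Lemma}\label{build}
Let $(\MJ,d)$ be reduced, and let $V_1,\ldots,V_q$ be the components of $\MJ$ that are not flat.
\begin{enumerate}
\item[(a)] For every block $B$ and every $o\in B$ there is a vector $z_B$ such that $z_B-\eps_o+\eps_i\in(|B|-1)\MJ_d$ for all $i\in B$.
\item[(b)] If $q\geq1$, there are a vector $w_0$ and ascending moves $\pi_h$ with ends in $V_h$ such that $w_0+\pi_h\in(q-1)\MJ_d$ for $h=1,\ldots,q$. If $q\geq2$, then moreover $w_0\in(q-1)\MJ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Theorem~\ref{connect}, $H$ contains a tree with vertex set $B$, which we root at $o$. For each edge, with parent $j$ and child $j'$, choose $a\in\MJ_d$ with $a-\eps_j+\eps_{j'}\in\MJ_d$. Let $z_B$ be the sum of the chosen vectors. Carrying out the exchanges along the path from $o$ to $i$ gives the claim.

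(b) For $q=1$ take any ascending move $\pi_1$ and $w_0=-\pi_1$. Let $q\geq2$, and let $d^-<d<d^+$ be the extreme degrees in $\MJ$. Consider the points $b\in\MJ$ for which no $b_{V_h}$ has maximal degree in $\MJ_{V_h}$. By Lemmas~\ref{moves} and \ref{product}, their degrees are $d^-,d^-+2,\ldots,d^+-2q$. Choose one of degree $\min\{d-2,d^+-2q\}$, and write this degree as $d-2m$. Then $1\leq m\leq q-1$. Let $\pi_h$ be an ascending move at $b$ with ends in $V_h$. By the product structure, $b+\sum_{h\in T}\pi_h\in\MJ_d$ for every $T\subset[q]$ with $m$ elements. Taking $T$ with $1\in T$ and $h\notin T$, we find for each $h\geq2$ a point $a^h\in\MJ_d$ with $a^h-\pi_1\in\MJ$ and $a^h-\pi_1+\pi_h\in\MJ_d$. Put $w_0=a^2+\cdots+a^q-\pi_1$.
\end{proof}

\begin{Corollary}\label{spread}
Let $(\MJ,d)$ be reduced, let $I=I(\MJ,d)$, and let $\beta$ be the number of components of $\MJ$ that are not odd. Then $\ell(I)=n-\beta$ if $q\geq1$, and $\ell(I)=n-\beta+1$ if $q=0$. In both cases
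\[
\ell(I)-1=\sum_{B\text{ a block}}(|B|-1)+\max\{q-1,0\}.
\]
\end{Corollary}

\begin{proof}
Since $I$ is generated in one degree, $\ell(I)-1$ is the dimension of the affine hull of $\MJ_d$. By Theorem~\ref{connect} and Lemma~\ref{build}(b), its direction space contains the vectors $\eps_i-\eps_j$ within each block and the vectors $\pi_h-\pi_1$. So the dimension is at least the right-hand side. As there are $\beta+q$ blocks, that side equals $n-\beta-1$ for $q\geq1$ and $n-\beta$ for $q=0$. Conversely, $\beta$ independent linear forms are constant on $\MJ$. If $q\geq1$, the degree is constant on $\MJ_d$ but not on $\MJ$, and gives one more.
\end{proof}

\section{The associated prime ideals of the powers}

For $\emptyset\neq F\subset[n]$ put $P_F=(x_i:i\in F)$ and $L=[n]\setminus F$. We use two known facts about a monomial ideal $I\subset P_F$. First, $P_F\in\Ass(I)$ if and only if there is $u\in\NN^F$ with
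\begin{equation}\label{socle}
x^u\notin I(P_F)\quad\text{and}\quad x_ix^u\in I(P_F)\ \text{ for all } i\in F;
\end{equation}
see \cite[Lemma 1.3]{HRV}. Second, the analytic spread of a monomial ideal exceeds by one the largest dimension of a compact face of its Newton polyhedron \cite{BA}. Thus $P_F\in\MA(I)$ if and only if some linear form $y$ with positive coefficients on $\RR^F$ attains its minimum over the exponents of $I(P_F)$ at $|F|$ affinely independent points. In particular $\MA(I^k)=\MA(I)$. If $I$ is generated in one degree, it also follows that $|F|\leq\ell(I)$ for $P_F\in\MA(I)$.

\begin{Lemma}\label{augment}
Let $u\in\NN^F$, let $w$ have maximal degree among the points of $\MJ$ with $w_F\leq u$, and put $R=\{j\in F:w_j<u_j\}$. Suppose that $a\in\MJ$ and $i\in F$ satisfy $a_F\leq u+\eps_i$ and $|a|>|w|$. Then $|a|=|w|+2$, and $w$ has a move $\eps_i+\eps_j$ with $j\in L\cup R$. If $i\in R$, then $2\eps_i$ is such a move.
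\end{Lemma}

\begin{proof}
Decompose $a-w$ as in Lemma~\ref{moves}(a). At least one of the moves $\theta$ is ascending. For every such $\theta$ we have $(w+\theta)_F\leq u+\eps_i$, and the choice of $w$ forces $w_i+\theta_i=u_i+1=a_i$. Since there is no cancellation, only one of the moves is ascending, and it has the stated form.
\end{proof}

The next proof is modelled on the Gallai--Edmonds decomposition of a graph. Matching theory was brought to bear on associated primes in \cite{MMV}.

\begin{Theorem}\label{assin}
Every jump ideal $I$ satisfies $\Ass(I)\subset\MA(I)$.
\end{Theorem}

\begin{proof}
Let $I=I(\MJ,d)$ and let $u$ satisfy (\ref{socle}). For each $i\in F$ choose $p^i\in\MJ_d$ with $p^i_F\leq u+\eps_i$.

\emph{Case 1: no $a\in\MJ$ satisfies $a_F\leq u$.} We claim that $a\in\MJ$ and $a_F\leq u+\eps_i$ imply $a_F=u+\eps_i$. Certainly $a_i=u_i+1$. Suppose that $a_j<u_j$ for some $j\in F$, and apply (J) to $p^j$, $a$ and the step $-\eps_j$. The point $p^j-\eps_j+t$ must exceed $u$ in some coordinate, and this forces $t=\eps_i$. But then $a+\eps_j-\eps_i\in\MJ$ does not exceed $u$ on $F$, a contradiction.

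By the claim, $p^i_F=u+\eps_i$, and no move $\theta$ at $p^i$ has $\theta(F)<0$. By Lemma~\ref{moves}(b), the form $y=\eps_F$ is minimal at the affinely independent points $u+\eps_i$.

\emph{Case 2: some $a\in\MJ$ satisfies $a_F\leq u$.} Among these points choose $w$ of maximal degree, and subject to this with $w(L)$ maximal. Then $|w|<d$, and Lemma~\ref{augment} gives $|w|=d-2$. Let $R$ be as in that lemma, and put
\[
A=\{i\in F: \eps_i+\eps_l\text{ is a move at $w$ for some }l\in L\},\qquad c=\eps_L-\eps_A.
\]
By the maximality of $|w|$ we have $A\cap R=\emptyset$.

We show that $c$ is maximal at $w$. A move $\theta$ at $w$ with $c\cdot\theta>0$ has the form $\eps_l+t$ with $l\in L$, or $-\eps_i+t$ with $i\in A$, where in both cases $c\cdot t\geq0$. Consider the first form. The step $t=\eps_{l'}$ with $l'\in L$ is excluded by the maximality of $|w|$. The step $t=\eps_j$ with $j\in F\setminus A$ is excluded by the definition of $A$. The step $t=-\eps_j$ with $j\in F$ is excluded by the maximality of $w(L)$. So there is no move of the first form. Given a move of the second form, choose a move $\eps_i+\eps_l$ with $l\in L$. By Lemma~\ref{two}(a), $\eps_l+t$ or $\eps_l-\eps_i$ is a move at $w$, and both are of the first form. Hence $c$ is maximal at $w$, by Lemma~\ref{moves}(b).

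The form $y=\eps_{[n]}-c$ has coefficients $0$ on $L$, $2$ on $A$ and $1$ on $F\setminus A$. For $a\in\MJ_d$ we get
\[
y\cdot a=d-c\cdot a\geq d-c\cdot w=y\cdot w+2.
\]
By the definition of $A$ and Lemma~\ref{augment}, there are ascending moves at $w$ whose restrictions to $F$ are
\[
\eps_i\ \ (i\in A),\qquad 2\eps_i\ \ (i\in R),\qquad \eps_i+\eps_{j(i)}\ \ (i\in F\setminus(A\cup R)),
\]
where $j(i)\in R$. These $|F|$ vectors are linearly independent, and $y$ has the value $2$ on each of them. Adding them to $w_F$ gives the required minimizers of $y$.
\end{proof}

\begin{Theorem}\label{assout}
Let $I$ be a jump ideal and $P_F\in\MA(I)$. Then $P_F\in\Ass(I^k)$ for all $k\geq\max\{1,|F|-1\}$.
\end{Theorem}

\begin{proof}
Let $I=I(\MJ,d)$. Choose $y\geq0$ with support $F$ such that the set $\Psi$ of minimizers of $y$ in $\MJ_d$ projects to a set of dimension $|F|-1$ in $\RR^F$. Then
\begin{enumerate}
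\item[($*$)] every linear form supported on $F$ and constant on $\Psi$ is a multiple of $y$.
\end{enumerate}

The section of $\conv\MJ$ by the hyperplane of degree $d$ is $\conv\MJ_d$. Indeed, a vertex of the section is a vertex of $\conv\MJ$ or the unique point of degree $d$ on an edge of $\conv\MJ$. In the second case it lies in $\MJ$ by Lemma~\ref{moves}(c),(d). By linear programming duality there is therefore $\lambda\in\RR$ such that the face $\Phi'$ of $\MJ$ maximizing $c=\lambda\eps_{[n]}-y$ satisfies $\Phi'_d=\Psi$. Put $\Phi=\Phi'$ if $(\Phi',d)$ is reduced, and $\Phi=\Psi$ otherwise. Then $(\Phi,d)$ is a reduced pair with $\Phi_d=\Psi$. From now on, blocks and components are those of $\Phi$. By Theorem~\ref{connect} the coefficients of $y$ are constant on each block, so $F$ is a union of blocks. Fix $a^0\in\Psi$.

Suppose that $F$ is a single block. Then $y$ is a multiple of $\eps_F$. Choose $o\in F$ and $z_F$ as in Lemma~\ref{build}(a), and let $u$ be the restriction to $F$ of $z_F+(k-|F|+1)a^0-\eps_o$. Then $x^{u+\eps_i}\in I(P_F)^k$ for all $i\in F$. This gives $u\geq0$ if $|F|\geq2$, and for $|F|=1$ we have $u\geq0$ because $I\subset P_F$. The degree of $u$ is $ka^0(F)-1$, which is less than the degree of any monomial of $I(P_F)^k$. So $u$ satisfies (\ref{socle}) for $I^k$.

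Suppose now that $F$ contains at least two blocks. By ($*$), $F$ contains no flat component, and at most one side of each bipartite component. In particular not all components are flat, so $\Phi=\Phi'$. Since $c$ is constant on $\Phi$, the coefficient of $y$ is $\lambda$ on each odd component, and its coefficients on the two sides of a bipartite component add up to $2\lambda$. As $F\neq\emptyset$, we get $\lambda>0$. Hence each of the non-flat components $V_1,\ldots,V_q$ meets $F$ in exactly one block $B_h$, we have $F=B_1\cup\cdots\cup B_q$, and $q\geq2$. The coefficients of $c$ are positive on $L$ and zero on the odd components.

Take $w_0$ and $\pi_h$ as in Lemma~\ref{build}(b), and write $\pi_h=\eps_{o_h}+\eps_{r_h}$ with $o_h\in B_h$. Then $r_h\in L$ if $V_h$ is bipartite, and $r_h\in B_h$ if $V_h$ is odd. Take $z_{B_h}$ with root $o_h$, and put
\[
w=w_0+\sum_{h=1}^q z_{B_h}+(k-|F|+1)a^0,\qquad u=w_F+\sum_{V_h\text{ odd}}\eps_{r_h}.
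\]
Since $q-1+\sum_h(|B_h|-1)=|F|-1$, we have $w\in k\Phi$ and $|w|=kd-2$. For $i\in B_h$, Lemma~\ref{build} gives $w+\eps_{r_h}+\eps_i\in k\Psi$. Therefore $x_ix^u\in I(P_F)^k$ for all $i\in F$.

Assume that $x^u\in I(P_F)^k$. By Lemma~\ref{moves}(a) for the jump system $k\MJ$, there is an ascending move $\theta$ at $w$ with $(w+\theta)_F\leq u$. Its ends lie in $L$ or in odd components. As $c$ is maximal on $k\MJ$ at $w$, no end lies in $L$. So $\theta=\eps_{r_g}+\eps_{r_h}$ for two different odd components $V_g$ and $V_h$. Then $c\cdot\theta=0$, and hence $w+\theta\in k\Phi$. But $\theta(V_h)=1$, whereas by Lemma~\ref{product} the parity of $a(V_h)$ is the same for all $a\in k\Phi$. This contradiction shows that $u$ satisfies (\ref{socle}) for $I^k$.
\end{proof}

\begin{proof}[Proof of part (a) of the Main Theorem]
Theorem~\ref{assin}, applied to $I^k$, gives $\Ass(I^k)\subset\MA(I^k)=\MA(I)$. Theorem~\ref{assout} gives the rest. The bound on $\astab(I)$ follows because $\height P\leq\ell(I)$ for $P\in\MA(I)$.
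\end{proof}

\begin{Corollary}\label{persist}
If $\MJ$ is equitable and has no odd component, then $I=I(\MJ,d)$ has the persistence property.
\end{Corollary}

\begin{proof}
Let $P_F\in\Ass(I^k)$, and take $u$ and $y$ as in the proof of Theorem~\ref{assin} for the pair $(k\MJ,kd)$. A form with all coefficients $\pm1$ is constant on $k\MJ$, so $k\MJ$ has no move $2\eps_i$. Hence $R=\emptyset$ and $u=w_F$ in Case 2. In both cases, then, $y\cdot u$ is less than the minimum of $y$ on $k\MJ_d$. If $a$ minimizes $y$ on $\MJ_d$, the vector $u+a_F$ satisfies (\ref{socle}) for $I^{k+1}$.
\end{proof}

\section{The depth of the powers}

In this section $(\MJ,d)$ is reduced, $I=I(\MJ,d)$, and $\beta$, $q$ and $V_1,\ldots,V_q$ are as in Section 2. The filtration in the first proof is of the kind used for sums of ideals in \cite{HTT}.

\begin{Theorem}\label{lower}
Every jump ideal $I$ satisfies $\depth S/I\geq n-\ell(I)$.
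\end{Theorem}

\begin{proof}
Let $E=(x^a:a\in\MJ)$. For $x^u\in E$ put $\nu(u)=\max\{|a|:a\in\MJ,\ a\leq u\}$. Filter $E$ by the ideals spanned by the monomials with $\nu(u)\geq\delta$. The ideal $I$ is the member with $\delta=d$. For each component $V$ define $E_V\subset K[x_i:i\in V]$, $\nu_V$ and the filtration in the same way from $\MJ_V$. By Lemma~\ref{product} we have $\nu(u)=\sum_V\nu_V(u_V)$, and so
\[
E=\bigotimes_V E_V,\qquad \gr E=\bigotimes_V\gr E_V
\]
as $S$-modules. The tensor products are over $K$, so depth is additive on them.

Suppose that $\gr E_V$ has depth zero. Then there is $x^u\in E_V$ with $\nu_V(u+\eps_i)>\nu_V(u)$ for all $i\in V$. Lemma~\ref{augment}, applied to $\MJ_V$ with $F=V$, shows first that $R\neq\emptyset$ and then that there is a move $2\eps_i$. So $V$ is odd. It follows that $\depth\gr E\geq\beta$. The module $E/I$ has a finite filtration by direct summands of $\gr E$, so $\depth E/I\geq\beta$ if $E\neq I$.

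Each $E_V$ is a nonzero ideal, so it has positive depth. If $V$ is bipartite with sides $X$ and $Y$, then even $\depth E_V\geq2$. Indeed, $E_V$ is generated by the face of $\MJ_V$ of least degree. On this face $a(X)$ is constant, so by Lemma~\ref{product} the ideal $E_V$ is a tensor product of nonzero ideals in the variables of $X$ and of $Y$.

If $q=0$, then $I=E$ has depth at least $\beta$. If $q\geq1$, then $\depth E\geq\beta+1$, and the depth lemma gives $\depth I\geq\beta+1$. In both cases $\depth S/I=\depth I-1\geq n-\ell(I)$, by Corollary~\ref{spread}.
\end{proof}

\begin{Theorem}\label{upper}
Let $I$ be a jump ideal. Then $\depth S/I^k\leq n-\ell(I)$ for all $k\geq\max\{1,\ell(I)-1\}$.
\end{Theorem}

\begin{proof}
Put $\ell=\ell(I)$. Take $w_0$ and $\pi_h$ as in Lemma~\ref{build}(b), with $w_0=0$ if $q=0$. We choose a root $o(B)$ in each block $B$. In a flat component it is arbitrary. If $V_h$ is bipartite with sides $X$ and $Y$, write $\pi_h=\eps_{o(X)}+\eps_{o(Y)}$. If $V_h$ is odd, write $\pi_h=\eps_{o(V_h)}+\eps_{r_h}$. With $z_B$ as in Lemma~\ref{build}(a) and any $a^0\in\MJ_d$, put
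\[
w=w_0+\sum_Bz_B+(k-\ell+1)a^0,\qquad
u=w+\sum_{V_h\text{ odd}}\eps_{r_h}-\sum_{V\text{ flat}}\eps_{o(V)}.
\]
We claim that for $T\subset[n]$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is $a\in k\MJ_d$ with $a\leq u+\eps_T$.
\item[(ii)] $T$ meets every flat component and, if $q\geq1$, there is an $h$ such that $T$ meets every block of $V_h$.
\end{enumerate}

Assume (ii), and choose $i_B\in T\cap B$ for each of the blocks $B$ mentioned there. Put $a=w+\pi_h+\sum_B(\eps_{i_B}-\eps_{o(B)})$, omitting $\pi_h$ if $q=0$. Then $a\in k\MJ_d$ by Lemma~\ref{build} and Corollary~\ref{spread}, and $a\leq u+\eps_T$.

Assume (i). For a flat component $V$ we have $a(V)=w(V)=u(V)+1$, so $T$ meets $V$. Let $q\geq1$, and suppose that $T$ misses a block of each $V_h$. If $V_h$ is odd, then $a(V_h)\leq w(V_h)+1$, and $a(V_h)$ has the parity of $w(V_h)$. If $V_h$ is bipartite and $T$ misses the side $X$, then $a(X)\leq w(X)$ and $a(X)-a(Y)=w(X)-w(Y)$. In both cases $a(V_h)\leq w(V_h)$. Hence $|a|\leq|w|=kd-2$, a contradiction. This proves the claim.

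Put $v=u+\eps_{[n]}$, which lies in $\NN^n$ by the claim. Let $\Delta$ be the simplicial complex of all $G\subset[n]$ such that $v-\eps_G\geq0$ and $x^{v-\eps_G}\in I^k$. By \cite[Theorem 1.34]{MS}, the $i$th Betti number of $I^k$ in multidegree $v$ is $\dim_K\widetilde H_{i-1}(\Delta;K)$. Write $x_B=\prod_{i\in B}x_i$. By the claim, the Stanley--Reisner ideal of $\Delta$ is
\[
I_\Delta=(x_V:V\text{ flat})+\prod_{h=1}^q(x_B:B\text{ a block of }V_h),
\]
where the second summand is omitted if $q=0$. The ideals from which it is built involve disjoint sets of variables, which cover $[n]$, and each is generated by a regular sequence of length one or two. Taking tensor products of their resolutions, we see that the minimal free resolution of $S/I_\Delta$ ends in multidegree $(1,\ldots,1)$. Its length is $\beta+1$ if $q\geq1$ and $\beta$ if $q=0$, that is, $n-\ell+1$. Hochster's formula \cite[Corollary 5.12]{MS} now gives $\widetilde H_{\ell-2}(\Delta;K)\neq0$. So $S/I^k$ has projective dimension at least $\ell$, and the Auslander--Buchsbaum formula completes the proof.
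\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
Apply Theorem~\ref{lower} to $I^k$, using $\ell(I^k)=\ell(I)$, and apply Theorem~\ref{upper} to $I$.
\end{proof}

\section{Ideals attached to polymatroids, graphs and matrices}

By Proposition~\ref{powers}, the Main Theorem applies to every degree of an equitable jump system. The following sets are well known to be jump systems \cite{BC}; we need that they are equitable.

\begin{Proposition}\label{list}
The following are equitable jump systems:
\begin{enumerate}
\item[(a)] the set of bases of a discrete polymatroid;
\item[(b)] the set of degree vectors $\leq\mathbf c$ of the subsets of edges of a finite graph on $[n]$, where $\mathbf c\in\NN^n$, and loops and multiple edges are allowed;
\item[(c)] the set of vectors $\eps_{B\triangle X}$, where $B$ runs through the bases of a matroid on $[n]$ and $X\subset[n]$ is fixed;
\item[(d)] $\MJ+\MJ'$ and $\mathbf c-\MJ$, if $\MJ$ and $\MJ'$ are equitable jump systems and $\mathbf c\geq a$ for all $a\in\MJ$.
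\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Property (J) is the symmetric exchange theorem \cite[Theorem 12.4.1]{HH}, and all degrees are equal.

(b) Let $D$ and $D'$ be sets of edges with degree vectors $a$ and $b$. At each vertex, pair as many half-edges of $D\setminus D'$ as possible with half-edges of $D'\setminus D$. This splits $D\triangle D'$ into alternating trails. The ends of the open trails correspond to the $\|a-b\|$ steps from $a$ to $b$. Switching an open trail in both $D$ and $D'$ gives (J), and keeps both degree vectors between $a$ and $b$. If $|D|>|D'|$, some trail has one more edge in $D$ than in $D'$. Switching such trails repeatedly, we reach two sets whose sizes differ by at most one.

(c) Property (J) is again symmetric exchange. Akrami, Liu, Raj and V\'egh \cite{ALRV} proved that if the ground set of a matroid is the disjoint union of two bases, then for any subset $X$ there is such a partition in which the numbers of elements of $X$ in the two bases differ by at most one. Given bases $B$ and $B'$, apply this to the matroid obtained by restricting to $B\cup B'$ and contracting $B\cap B'$. Since $|B\triangle X|=|B|+|X|-2|B\cap X|$, the claim follows.

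(d) For the sum, make the degrees differ by at most $2$ in each summand, and add the larger vector of one pair to the smaller vector of the other. The claim for $\mathbf c-\MJ$ is immediate.
\end{proof}

For a monomial ideal $J$ and $\mathbf c\in\NN^n$, let $J_{\mathbf c}$ be generated by the minimal monomial generators of $J$ that divide $x^{\mathbf c}$. The ideals $(J^s)_{\mathbf c}$ are the \emph{bounded powers} of $J$. For $\mathbf c=(1,\ldots,1)$ they are the \emph{squarefree powers}.

\begin{Corollary}\label{classes}
The conclusions of the Main Theorem hold for every nonzero proper ideal of the following kinds:
\begin{enumerate}
\item[(a)] polymatroidal ideals;
\item[(b)] ideals generated by quadratic monomials, and their bounded powers;
\item[(c)] for a matrix $M$ over any field and $m\geq1$, the ideal generated by the monomials $\prod_{i\in R}x_i\prod_{j\in C}y_j$ with $|R|=|C|=m$ and $\det M_{R,C}\neq0$;
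\item[(d)] ideals obtained from these by finitely many operations of two kinds: multiplying by a polymatroidal ideal, and replacing each minimal generator $x^a$ by $x^{\mathbf c-a}$, where $x^{\mathbf c}$ is a common multiple of the generators.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (b), use Proposition~\ref{list}(b) for the graph of the ideal, with each edge repeated sufficiently often. For (c), use Proposition~\ref{list}(c) for the column matroid of $M$ extended by an identity matrix, with $X$ the set of added columns. For (d), note that the conclusions of the Main Theorem are unaffected when a proper ideal is multiplied by a monomial, or divided by one with proper quotient. Such a change keeps depth and analytic spread, and alters $\Ass(I^k)$ and $\MA(I)$ only by the same primes of height one. So we may work up to monomial factors and take $\mathbf c$ large; the case of a principal ideal is trivial. If $\mathcal B$ is the set of bases of a polymatroid of rank $r$, then $(\MJ+\mathcal B)_{d+r}=\MJ_d+\mathcal B$. Also $(\mathbf c-\MJ)_{|\mathbf c|-d}=\mathbf c-\MJ_d$. Now apply Proposition~\ref{list}(d).
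\end{proof}

The complementary edge ideals of \cite{FM} arise from edge ideals by the second operation in (d). For bounded powers the answer can be read off from the graph.

\begin{Corollary}
Let $G$ be a simple graph on $[n]$ with $b(G)$ bipartite connected components, isolated vertices included. Let $\mathbf c$ have positive entries, let $s\geq1$ satisfy $(I(G)^{s+1})_{\mathbf c}\neq0$, and put $I=(I(G)^s)_{\mathbf c}$. Then $\depth S/I^k\geq b(G)$ for all $k\geq1$. For $k\geq\max\{1,n-b(G)-1\}$ equality holds and $\Ass(I^k)=\MA(I)$.
\end{Corollary}

\begin{proof}
Let $\MJ$ be the system used for Corollary~\ref{classes}(b). It has points of degrees $0$ and $2s+2$, so $(\MJ,2s)$ is reduced. The moves at $0$ are the vectors $\eps_i+\eps_j$ for the edges $\{i,j\}$ of $G$. Hence the odd components of $\MJ$ are the non-bipartite components of $G$, and $\ell(I)=n-b(G)$ by Corollary~\ref{spread}.
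\end{proof}

In the excluded case, where $s$ is the largest exponent giving a nonzero ideal, $\MJ_{2s}$ is a face and $I$ is polymatroidal. We end with a jump system that is not equitable.

\begin{Example}
Let $W$ be the wheel with hub $1$ and rim $2,3,5,6,4$. Consider the sets $Y\subset[6]$ for which the corresponding principal submatrix of the adjacency matrix of $W$ is nonsingular over $\mathbb F_2$. These are the sets inducing a subgraph with an odd number of perfect matchings. They form an even delta-matroid \cite{Bo}, so the vectors $\eps_{Y\triangle\{1\}}$ form a jump system $\MJ$. The ideal $I(\MJ,3)$ is generated by the squarefree monomials with supports
\[
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346.
\]
This is the Stanley--Reisner ideal of the projective plane examined in \cite[Section 1]{HRV}. The points $\eps_1$ and $\eps_2+\cdots+\eps_6$ lie in $\MJ$, but no two of the ten triples are complementary. So $\MJ$ is not equitable. Theorems~\ref{assout} and \ref{upper} still apply to it. We do not know whether the whole Main Theorem holds for every jump ideal.
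\end{Example}

\end{document}
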